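\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[linesnumbered,ruled]{algorithm2e}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}

\title{\bf Beyond MAX: a sharp Caro--Wei bound for $k$-independence in multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices is \emph{$k$-independent} if it induces a subgraph with all degrees below $k$. Franceti\'c, Herke and Horsley determined the cardinality $b_k(D)$ that the algorithm MAX guarantees for such a set in a multigraph with degree sequence $D$. We give a polynomial time algorithm whose guarantee is never less than $b_k(D)$ and can exceed it by a factor approaching $2k/(k+1)$. The main step is to prove that every multigraph has a $k$-independent set of cardinality at least $\sum_v f_k(\deg(v))$, where $f_k(x)\geq k/(x+k)$ is the linear interpolation of $k/(x+k)$ at the multiples of $k$. This improves the 1991 bound of Caro and Tuza, also for simple graphs. For multigraphs, no value of $f_k$ can be increased, and $f_k$ is the largest convex function for which the inequality holds.
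\end{abstract}

\section{Introduction}

Our multigraphs are finite and have no loops, and edges are always counted with multiplicity. A \emph{degree sequence} is the multiset of vertex degrees of some multigraph. We write $\sum D$ for the sum of a multiset $D$. By a theorem of Hakimi \cite{Ha}, a finite multiset $D$ of elements of $\N=\{0,1,\ldots\}$ is a degree sequence exactly when $\sum D$ is even and at least $2\max(D)$.

Throughout, $k$ is a positive integer. A set $S$ of vertices of a multigraph $G$ is \emph{$k$-independent} if every degree in the induced multigraph $G[S]$ is less than $k$, and $\alpha_k(G)$ is the largest cardinality of such a set. We seek lower bounds on $\alpha_k(G)$ in terms of the degree sequence $D$ of $G$. \emph{Polynomial time} means time polynomial in $k+|D|+\sum D$.

The model for such bounds is the inequality $\alpha_1(G)\geq\sum_{x\in D}1/(x+1)$ of Caro \cite{Ca} and Wei \cite{We}. For larger $k$, the standard tool has been the algorithm MAX, which deletes vertices of maximum degree one at a time until the remaining vertices are $k$-independent. Caro and Tuza \cite{CaTu} showed that MAX always leaves at least $\sum_{x\in D}g_k(x)$ vertices, where
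\[
g_k(x)=1-\frac{x}{2k}\quad\text{for }x\leq k,\qquad g_k(x)=\frac{k+1}{2(x+1)}\quad\text{for }x\geq k.
\]
Jelen \cite{Je} obtained a procedural bound for MAX on simple graphs. For multigraphs, Franceti\'c, Herke and Horsley found the exact worst case, a number $b_k(D)$ whose definition we recall in Section~\ref{s:prelim}.

\begin{theorem}[\cite{FHH}]\label{t:FHH}
The least cardinality of a set returned by MAX, over all multigraphs with degree sequence $D$ and all ways of breaking ties, is $b_k(D)$.
\end{theorem}

Other methods are known to do better when the degrees are large and close to one another. For a simple graph with $n$ vertices, maximum degree $\Delta$ and average degree $\bar d$, Hopkins and Staton \cite{HoSt} proved $\alpha_k\geq n/\tau(\Delta)$, Caro and Hansberg \cite{CaHa} proved $\alpha_k\geq nf_k(\lceil\bar d\,\rceil)$, and Kogan \cite{Ko} proved $\alpha_k\geq kn/(\bar d+k)$. Here, for real $x\geq0$,
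\begin{equation}\label{e:f}
\tau(x)=\Bigl\lfloor\frac xk\Bigr\rfloor+1\qquad\text{and}\qquad
f_k(x)=\frac{2}{\tau(x)+1}-\frac{x}{k\,\tau(x)(\tau(x)+1)}.
\end{equation}
The last two results are analogues of Tur\'an's theorem. Our first theorem is the corresponding analogue of the Caro--Wei theorem: Caro and Hansberg's function can be applied to each degree separately. Put $F_k(D)=\sum_{x\in D}f_k(x)$. Call $h:\N\to\mathbb{R}$ \emph{valid} if $\alpha_k(G)\geq\sum_{v\in V(G)}h(\deg_G(v))$ for every multigraph $G$.

\begin{theorem}\label{t:closed}
In any multigraph with degree sequence $D$, one can find in polynomial time a $k$-independent set of cardinality at least
\[
F_k(D)\;\geq\;\sum_{x\in D}\frac{k}{x+k}.
\]
The only valid function $h$ with $h\geq f_k$ is $f_k$ itself, and every convex valid function $h$ satisfies $h\leq f_k$.
\end{theorem}

We have $f_k(x)=g_k(x)$ for $x\leq k$, and for $x>k$ we have
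\begin{equation}\label{e:gain}
f_k(x)-g_k(x)\geq\frac{k}{x+k}-\frac{k+1}{2(x+1)}=\frac{(k-1)(x-k)}{2(x+k)(x+1)}.
\end{equation}
So $F_k(D)$ is strictly larger than the Caro--Tuza bound whenever $k\geq2$ and $\max(D)>k$.

Our second theorem improves the guarantee of Theorem~\ref{t:FHH}, and shows that the new guarantee is close to the best that any algorithm could offer. It involves an integer $c_k(D)$ and a degree sequence $\Omega(D)$. Both are defined in Section~\ref{s:prelim} and computable in polynomial time.

\begin{theorem}\label{t:proc}
Let $D$ be a degree sequence with $\max(D)\geq k$. In any multigraph with degree sequence $D$, one can find in polynomial time a $k$-independent set of cardinality at least
\[
c_k(D)\;\geq\;\max\bigl(b_k(D),F_k(D)\bigr).
\]
Moreover, with $t=\tau(\min(\Omega(D)))$ and $T=\tau(\max(D))$, some multigraph $G$ with degree sequence $D$ has
\[
\alpha_k(G)\leq\Bigl(1+\frac1t\Bigr)c_k(D)+\ln T+4.
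\]
\end{theorem}

Thus $c_k(D)$ is asymptotically the least $k$-independence number of a multigraph with degree sequence $D$ whenever $t\to\infty$ and $c_k(D)/\ln T\to\infty$. For $k\geq2$ this fails for $b_k(D)$, because Lemma~\ref{l:b} shows that $c_k(D)/b_k(D)$ can approach $2k/(k+1)$.

Section~\ref{s:prelim} contains the definitions and the constructions showing sharpness. Section~\ref{s:main} derives both theorems from one inequality (Lemma~\ref{l:key}), which is proved in Section~\ref{s:key}. Section~\ref{s:hard} shows that, unless $\mathrm{P}=\mathrm{NP}$, no bound computable in polynomial time is attained for all $k$ and $D$. Section~\ref{s:cover} improves covering bounds from \cite{FHH}, and Section~\ref{s:simple} discusses simple graphs.

\section{Definitions and preliminary results}\label{s:prelim}

By \eqref{e:f}, for each positive integer $t$ the function $f_k$ is affine on $[(t-1)k,tk]$, with values $1/t$ and $1/(t+1)$ at the ends. So it interpolates the convex function $k/(x+k)$ at the multiples of $k$. It follows that $f_k$ is convex and strictly decreasing, and that
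\begin{equation}\label{e:sandwich}
\frac1{\tau(x)+1}<\frac{k}{x+k}\leq f_k(x)\leq\frac1{\tau(x)}.
\end{equation}
We write $K_t^{(k)}$ for the multigraph on $t$ vertices in which every pair is joined by $k$ edges. It is regular of degree $(t-1)k$ and has $k$-independence number $1$.

The next definition is from \cite{FHH}. A degree sequence is \emph{trivial} if all its elements are less than $k$.

\begin{definition}[$\Omega(D)$, $b_k(D)$]\label{d:Omega}
Let $D$ be a nontrivial degree sequence, let $m=\max(D)$, and let $A$ be $D$ with one copy of $m$ removed. If $\sum A<m+2k$ or $\max(A)<k$, then $\Omega(D)$ consists of $|D|-1$ zeros. Otherwise $\Omega(D)$ is obtained from $A$ by doing the following $m$ times: subtract $1$ from a largest element if that element exceeds $k$, and from a smallest positive element if it does not. In both cases $\Omega(D)$ is a degree sequence \cite[Lemma 2.8]{FHH}.

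For any degree sequence $D$, let $p(D)$ be the least $p\geq0$ for which the iterate $\Omega^p(D)$ is trivial, and let $b_k(D)=|D|-p(D)$.
\end{definition}

\begin{definition}[$c_k(D)$]
Let $c_k(D)$ be the largest of $b_k(D)$ and the integers $\lceil F_k(\Omega^i(D))\rceil$ for $0\leq i<p(D)$.
\end{definition}

The following lemma lets us compare $c_k$ with $b_k$.

\begin{lemma}\label{l:b}
Suppose that each element $x$ of $D$ is at least $k$ and has multiplicity divisible by $2(x+1)$. Then $b_k(D)=\sum_{x\in D}g_k(x)$.
\end{lemma}

\begin{proof}
Theorem~\ref{t:FHH} and the result of Caro and Tuza give $b_k(D)\geq\sum_{x\in D}g_k(x)$.

For $x\geq k$, form an $x$-regular multigraph $H_x$ as follows. Take two copies of $K_{x+1}$, mark $k+1$ vertices in each, and delete all edges between marked vertices. Then join the two marked sets by a perfect matching whose edges have multiplicity $k$. If $x>k$, then MAX can delete one unmarked vertex from each copy, which turns $H_x$ into $H_{x-1}$. On $H_k$ it returns $k+1$ vertices. So MAX can return exactly a proportion $g_k(x)$ of the $2(x+1)$ vertices of $H_x$.

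Some disjoint union of multigraphs $H_x$ has degree sequence $D$. Runs of MAX on its pieces can be merged by always proceeding in a piece of largest maximum degree, and the reverse inequality follows.
\end{proof}

For $k\geq2$, Lemma~\ref{l:b} and \eqref{e:gain} show that any fixed distribution of degrees that are at least $k$, and not all equal to $k$, gives sequences for which $c_k(D)-b_k(D)$ grows linearly in $|D|$. Also $f_k(x)/g_k(x)\to2k/(k+1)$ as $x\to\infty$.

\begin{example}
Let $k=3$ and let $D$ consist of one $126$ and forty-two $9$s. Then $\Omega(D)$ consists of forty-two $6$s. We have $\lceil F_3(D)\rceil=11$ and, by Lemma~\ref{l:b}, $b_3(D)=b_3(\Omega(D))=12$. However, $c_3(D)\geq F_3(\Omega(D))=14$. This bound is attained by $14$ disjoint copies of $K_3^{(3)}$ together with a vertex joined to every other vertex by three edges.
\end{example}

The next two lemmas give the sharpness statements in our theorems.

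\begin{lemma}\label{l:tight}
For each $x\in\N$ there is a multigraph $G$ whose degree sequence $D$ contains $x$ and satisfies $\alpha_k(G)=F_k(D)$.
\end{lemma}

\begin{proof}
Write $x=(t-1)k+s$ with $0\leq s<k$. Take disjoint copies $A$ and $B$ of $K_t^{(k)}$, and a vertex $z$ joined to each vertex of $A$ by $s$ edges and to each vertex of $B$ by $k-s$ edges. A $k$-independent set has at most one vertex in each of $A$ and $B$, and omits $z$ if it meets both. Hence $\alpha_k(G)=2$. The degrees are $(t-1)k+s$ in $A$, $tk-s$ in $B$, and $tk$ at $z$. As $f_k$ is affine on $[(t-1)k,tk]$,
\[
F_k(D)=t\Bigl(\frac1t+\frac1{t+1}\Bigr)+\frac1{t+1}=2.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:upper}
Suppose that $D$ and $E=\Omega(D)$ are nontrivial, and let $T=\tau(\max(D))$. Then some multigraph $G$ with degree sequence $D$ has
$\alpha_k(G)\leq\sum_{x\in E}1/\tau(x)+\ln T+4$.
\end{lemma}

\begin{proof}
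Let $\sigma=\sum_{x\in E}1/\tau(x)$, and let $e_1\geq e_2$ be the two largest elements of $E$. If $e_2<k$, then $\sigma\geq|D|-2$ and any $G$ will do. So assume $e_2\geq k$.

We claim that $e_2\geq e_1-1$. Otherwise $e_1>k$, so every subtraction in Definition~\ref{d:Omega} was made from a largest element. Each element that was reduced therefore has final value at least $e_1-1$. So only one element was reduced, and its initial value was $e_1+\max(D)>\max(D)$. This is impossible.

Take a vertex for each element of $E$, with that element as its target degree. Set aside the vertices for $e_1$ and $e_2$, and list the others in nondecreasing order of target. Cut the list, from the beginning, into intervals $B_1,\ldots,B_s$: if the first vertex of $B_i$ has target $x$, then $B_i$ has $t_i=\tau(x)$ vertices, except that $B_s$ may have fewer. For $i<s$, the vertices of $B_i$ contribute at least $t_i/t_{i+1}\geq1-\ln(t_{i+1}/t_i)$ to $\sigma$. Summing over $i$ gives $s\leq\sigma+\ln T+1$.

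Place a copy of $K_{|B_i|}^{(k)}$ on each $B_i$. No target is exceeded. The amounts by which the degrees fall short of their targets have maximum $e_1$. Their sum is even and at least $e_1+e_2\geq2e_1-1$, and so is at least $2e_1$. By Hakimi's theorem we can add edges to obtain a multigraph with degree sequence $E$. Finally, add a new vertex with one edge for each subtraction made in forming $E$, joining it to the vertex whose element was reduced. The resulting multigraph $G$ has degree sequence $D$, and $\alpha_k(G)\leq s+3$.
\end{proof}

\begin{definition}[\textbf{$k$-dominating}]
For a vertex $v$ and a vertex set $S$ of a multigraph, let $e(v,S)$ be the number of edges between $v$ and $S$. We say $S$ is \emph{$k$-dominating} if $e(v,S)\geq k$ for every vertex $v\notin S$.
\end{definition}

The following result is due to Favaron \cite{Fa} for simple graphs. We include a proof to cover multigraphs and the running time.

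\begin{lemma}\label{l:Fav}
Every multigraph $H$ has a vertex set that is both $k$-independent and $k$-dominating, and one can be found in polynomial time.
\end{lemma}

\begin{proof}
Start with $S=V(H)$. For as long as possible, remove from $S$ a vertex $v$ with $e(v,S)\geq k$, or add to $S$ a vertex $v\notin S$ with $e(v,S)\leq k-1$. Each move increases $(2k-1)|S|-2|E(H[S])|$ by at least $1$. This quantity never exceeds $(2k-1)|V(H)|$, so there are at most $2|E(H)|$ moves. The final set has both properties.
\end{proof}

\section{Proofs of Theorems \ref{t:closed} and \ref{t:proc}}\label{s:main}

Fix a multigraph $G$ with degree sequence $D$. We attach a potential to each labelled subset of its vertices, and show that a set given by Lemma~\ref{l:Fav} is either large enough or can be used to increase the potential. Deleting a dominating set in order to lower all other degrees is the idea behind Tur\'an's inductive proof of his theorem \cite{Tu}, and the potential plays a role like that of the quadratic form of Motzkin and Straus \cite{MoSt}. To handle unequal degrees, we delete only the part of the set whose labels reach some threshold, and then sum over all thresholds.

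\begin{definition}[\textbf{labelling, potential}]
A \emph{labelling} is a pair $L=(U,\ell)$, where $U\subseteq V(G)$ and $\ell$ maps $U$ to the positive integers. For positive integers $a\leq b$, let
\[
w(a,b)=w(b,a)=\frac1{a(b+1)}.
\]
The \emph{potential} of $L$ is
\[
\Phi(L)=\sum_{v\in U}\frac1{\ell(v)+1}-\frac1k\sum_{uv\in E(G[U])}w(\ell(u),\ell(v)).
\]
The \emph{initial labelling} $L^*$ has $U=V(G)$ and $\ell(v)=\tau(\deg_G(v))$ for each $v$.
\end{definition}

\begin{lemma}\label{l:init}
$2\Phi(L^*)\geq F_k(D)$.
\end{lemma}

\begin{proof}
Let $L^*=(V(G),\ell)$. By \eqref{e:f},
\[
F_k(D)=\sum_{v\in V(G)}\frac2{\ell(v)+1}-\frac1k\sum_{uv\in E(G)}\left(\frac1{\ell(u)(\ell(u)+1)}+\frac1{\ell(v)(\ell(v)+1)}\right).
\]
The result follows because, for positive integers $a\leq b$,
\[
\frac1{a(a+1)}+\frac1{b(b+1)}-2w(a,b)=\frac{(b-a)(b-a-1)}{a(a+1)b(b+1)}\geq0.\qedhere
\]
\end{proof}

\begin{definition}[\textbf{shift}]
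Let $L=(U,\ell)$ be a labelling, let $S\subseteq U$, and let $j\geq2$ be an integer. The \emph{shift} $L_{S,j}$ is the labelling obtained from $L$ as follows. Each vertex with label at least $j$ is removed from $U$ if it is in $S$, and has its label reduced by $1$ if it is not. Vertices with label less than $j$ are unaffected.
\end{definition}

Note that $L_{S,j}=L$ when $j$ exceeds every label, so the sum in the next lemma is finite. We prove the lemma in Section~\ref{s:key}.

\begin{lemma}\label{l:key}
If $L=(U,\ell)$ is a labelling and $S$ is a $k$-dominating set of $G[U]$, then
\[
|S|\;\geq\;2\Phi(L)+\sum_{j\geq2}\bigl(\Phi(L)-\Phi(L_{S,j})\bigr).
\]
\end{lemma}

\begin{algorithm}[ht]
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{a multigraph $G$ with degree sequence $D$}
\Output{a $k$-independent set of cardinality at least $F_k(D)$}
$L:=L^*$\;
Writing $L=(U,\ell)$, find a $k$-independent, $k$-dominating set $S$ of $G[U]$\;
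If $\Phi(L_{S,j})>\Phi(L)$ for some $j\geq2$, set $L:=L_{S,j}$ and go to line 2\;
return $S$\;
\caption{DOM}\label{a:dom}
\end{algorithm}

\begin{proof}[\bf Proof of Theorem \ref{t:closed}]
Apply DOM (Algorithm~\ref{a:dom}) to $G$, using Lemma~\ref{l:Fav} in line 2. The sum of the labels is initially at most $|D|+\sum D$, and it decreases whenever $L$ changes. Only values $j\leq\tau(\max(D))$ need be tested in line 3. So DOM halts in polynomial time.

The returned set $S$ is $k$-independent in $G$. For the final labelling $L$, every term of the sum in Lemma~\ref{l:key} is nonnegative. Since the potential never decreases, Lemmas~\ref{l:key} and \ref{l:init} give
\[
|S|\geq2\Phi(L)\geq2\Phi(L^*)\geq F_k(D).
\]
Together with \eqref{e:sandwich}, this proves the first assertion.

If $h$ is valid and $h\geq f_k$, then the multigraphs of Lemma~\ref{l:tight} show that $h(x)=f_k(x)$ for every $x\in\N$. For any valid $h$, the multigraph $K_t^{(k)}$ shows that $h((t-1)k)\leq1/t=f_k((t-1)k)$ for each $t\geq1$. If $h$ is also convex, then $h\leq f_k$ everywhere, because $f_k$ is affine between consecutive multiples of $k$.
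\end{proof}

For Theorem~\ref{t:proc} we use a partial order introduced in \cite{FHH}.

\begin{definition}[$\preceq$]
For multisets $A$ and $B$, write $A\preceq B$ if $A$ can be reached from $B$ by zero or more steps of the following kinds, where $x$ and $y$ are positive integers.
\begin{itemize}
\item[(i)] Replace an element $x-1$ by $x$ and then an element $y-1$ by $y$, where $x\leq y\leq m+1$ and $m$ is the largest element before the step.
\item[(ii)] Replace an element $x$ by $x-1$ and then an element $y-1$ by $y$, where $x>\max(k,y)$ or $x<y\leq k$.
\end{itemize}
\end{definition}

\begin{lemma}[{\cite[Lemma 3.6]{FHH}}]\label{l:order}
Let $A\preceq B$ be degree sequences. Suppose that deleting a vertex of maximum degree from some multigraph with degree sequence $B$ leaves a nontrivial degree sequence $B'$. Then $\Omega(A)\preceq B'$.
\end{lemma}

\begin{lemma}\label{l:mono}
If $A\preceq B$, then $F_k(A)\leq F_k(B)$.
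\end{lemma}

\begin{proof}
A step of kind (i) decreases $F_k$, because $f_k$ is decreasing. A step of kind (ii) changes $F_k$ by
$(f_k(x-1)-f_k(x))-(f_k(y-1)-f_k(y))$.
This is at most $0$ if $x>y$, by convexity. It equals $0$ if $x<y\leq k$, because $f_k$ is affine on $[0,k]$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:proc}]
Let $n=|D|$. As $p(D)\geq1$, we have $c_k(D)\geq\max(b_k(D),F_k(D))$ by definition. Run MAX on $G$, obtaining multigraphs $G=G_0,G_1,\ldots,G_q$ with degree sequences $D_0,\ldots,D_q$, of which only the last is trivial. Apply DOM to each of $G_0,\ldots,G_{q-1}$, and let $S$ be the largest among the $q$ outputs and $V(G_q)$. Then $S$ is $k$-independent in $G$, and $|S|\geq n-q\geq b_k(D)$ by Theorem~\ref{t:FHH}.

Now let $0\leq i<p(D)$. If $i\geq q$, then $|S|\geq n-i\geq F_k(\Omega^i(D))$ because $f_k\leq1$. If $i<q$, then $i$ applications of Lemma~\ref{l:order} give $\Omega^i(D)\preceq D_i$. So $|S|\geq F_k(D_i)\geq F_k(\Omega^i(D))$ by Theorem~\ref{t:closed} and Lemma~\ref{l:mono}. Hence $|S|\geq c_k(D)$.

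It remains to prove the upper bound. If $\Omega(D)$ is trivial, then every multigraph with degree sequence $D$ has $k$-independence number at most $n-1=b_k(D)\leq c_k(D)$. Otherwise $p(D)\geq2$, and \eqref{e:sandwich} gives
\[
\sum_{x\in\Omega(D)}\frac1{\tau(x)}\leq\Bigl(1+\frac1t\Bigr)F_k(\Omega(D))\leq\Bigl(1+\frac1t\Bigr)c_k(D).
\]
Lemma~\ref{l:upper} now completes the proof.
\end{proof}

\section{Proof of Lemma \ref{l:key}}\label{s:key}

\begin{proof}[\bf Proof of Lemma \ref{l:key}]
Let $R=2\Phi(L)+\sum_{j\geq2}(\Phi(L)-\Phi(L_{S,j}))$. We calculate the contribution to $R$ of each vertex and each edge of $G[U]$.

A vertex with label $a$ is affected only by the $a-1$ shifts with $2\leq j\leq a$. If it is in $S$, it contributes
\[
\frac2{a+1}+\frac{a-1}{a+1}=1.
\]
If it is not in $S$, it contributes
\[
\frac2{a+1}+(a-1)\Bigl(\frac1{a+1}-\frac1a\Bigr)=\frac1a.
\]

Next consider an edge $uv$, where $a=\ell(u)\leq\ell(v)=b$. It is affected only by the $b-1$ shifts with $2\leq j\leq b$. Let $w_j$ be the value of $w$ at the labels of $u$ and $v$ in $L_{S,j}$, or $0$ if that shift removes $u$ or $v$. The edge contributes $-\rho/k$ to $R$, where
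\[
\rho=2w(a,b)+\sum_{j=2}^b\bigl(w(a,b)-w_j\bigr)=(b+1)w(a,b)-\sum_{j=2}^bw_j=\frac1a-\sum_{j=2}^bw_j.
\]

\noindent{\bf Case 1.} Suppose $v\in S$. Each of these shifts removes $v$, so $\rho=1/a$.

\smallskip
\noindent{\bf Case 2.} Suppose $u\in S$ and $v\notin S$. For $2\leq j\leq a$ we have $w_j=0$. For $a<j\leq b$ the new labels are $a$ and $b-1\geq a$, so $w_j=1/(ab)$. Thus
\[
\rho=\frac1a-\frac{b-a}{ab}=\frac1b.
\]

\noindent{\bf Case 3.} Suppose $u,v\notin S$. The terms with $a<j\leq b$ are as in Case 2. If $a=1$ there are no other terms, and $\rho=1/b$. If $a\geq2$, each of the other $a-1$ terms is $w(a-1,b-1)=1/((a-1)b)$. These sum to $1/b$, and $\rho=0$.

\smallskip
In every case $\rho\geq0$. Moreover, if the edge has exactly one end $z$ outside $S$, then $\rho=1/\ell(z)$ by Cases 1 and 2. Therefore
\[
R\leq|S|+\sum_{z\in U\setminus S}\frac1{\ell(z)}\Bigl(1-\frac{e(z,S)}k\Bigr)\leq|S|,
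\]
where the last inequality holds because $S$ is $k$-dominating in $G[U]$.
\end{proof}

\section{Exact bounds}\label{s:hard}

Let $a_k(D)$ be the minimum of $\alpha_k(G)$ over all multigraphs $G$ with degree sequence $D$. Ideally, Theorem~\ref{t:proc} would determine $a_k(D)$ exactly. The next result shows that no polynomial time procedure does this for all $k$, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}
Given $k$ and $D$, with all numbers written in unary, it is NP-hard to decide whether $a_k(D)=F_k(D)$.
\end{theorem}

\begin{proof}
An instance of \textsc{3-Partition} consists of positive integers $k,x_1,\ldots,x_{3m}$ with $k/4<x_i<k/2$ and $\sum_ix_i=mk$. It asks whether the $x_i$ can be split into $m$ classes, each with sum $k$, and it is NP-complete even for unary input \cite{GaJo}. Let $D$ consist of $x_1,\ldots,x_{3m}$ and $m$ copies of $k$. Then $\sum D=2mk$, so $D$ is a degree sequence and $a_k(D)\geq F_k(D)=4m-m=3m$.

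Suppose the required classes exist. Take a central vertex for each class, and join it to a new vertex by $x_i$ edges for each $x_i$ in the class. This multigraph has degree sequence $D$, and a $k$-independent set omits a vertex from each of its $m$ components. So $a_k(D)=3m$.

Conversely, let $G$ have degree sequence $D$ and $\alpha_k(G)=3m$, and let $Z$ be its set of vertices of degree $k$. Suppose some vertex lies in the closed neighbourhoods of two vertices of $Z$. Deleting it and the other $m-2$ vertices of $Z$ leaves a $k$-independent set of cardinality at least $3m+1$, a contradiction. So these closed neighbourhoods are disjoint. The $mk$ edges leaving $Z$ then account for all the degree outside $Z$, and the neighbourhoods of the vertices of $Z$ give the required classes.
\end{proof}

\section{An application to pair coverings}\label{s:cover}

The covering number $C_\lambda(v,\kappa)$ is the least number of $\kappa$-subsets (\emph{blocks}, with repetition allowed) of a set of $v$ \emph{points} such that every pair of points lies in at least $\lambda$ blocks. Horsley \cite{Ho} showed how bounds on $k$-independence give bounds on covering numbers, and Theorem~\ref{t:FHH} was used in this way in \cite{FHH}. We apply Horsley's argument with Theorem~\ref{t:closed}.

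\begin{theorem}\label{t:cover}
Let $3\leq\kappa<v$ and $\lambda\geq1$, and define integers $r$ and $d$ by $\lambda(v-1)=r(\kappa-1)-d$ and $0\leq d<\kappa-1$. Let $k=r-\lambda$ and $\delta=f_k(d)-f_k(d+\kappa-1)$. Then
\[
C_\lambda(v,\kappa)\geq\frac{v\,(f_k(d)+r\delta)}{1+\kappa\delta}.
\]
\end{theorem}

\begin{proof}
Note that $k\geq1$ because $v>\kappa$. Take a covering with $z$ blocks. Let $G$ be the multigraph on the points in which a pair lying in $\lambda+j$ blocks is joined by $j$ edges. A point $u$ lying in $r+i_u$ blocks has degree $d+i_u(\kappa-1)$ in $G$. So $i_u\geq0$, and $\sum_ui_u=\kappa z-rv$.

Let $S$ be $k$-independent in $G$. The Gram matrix of the incidence vectors in $\mathbb{R}^z$ of the points of $S$ is $\lambda J+M$, where $J$ is the all-ones matrix. The symmetric matrix $M$ has diagonal entries at least $k$, and the other entries of each row are nonnegative with sum less than $k$. So $M$ is positive definite, the vectors are linearly independent, and $z\geq|S|$. By Theorem~\ref{t:closed} and convexity,
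\[
z\geq\sum_uf_k\bigl(d+i_u(\kappa-1)\bigr)\geq\sum_u\bigl(f_k(d)-i_u\delta\bigr)=vf_k(d)-\delta(\kappa z-rv).
\]
Solving for $z$ gives the result.
\end{proof}

Table~\ref{tab} lists some parameters for which Theorem~\ref{t:cover} improves the bound tabulated in \cite{FHH}.

\begin{table}[ht]
\centering
\begin{tabular}{cc|cccc|cc}
$\kappa$&$v$&$r$&$d$&$f_k(d)$&$f_k(d+\kappa-1)$&bound in \cite{FHH}&Theorem~\ref{t:cover}\\\hline
22&117&6&10&$1/3$&$39/280$&33&34\\
24&174&8&11&$17/42$&$6/35$&59&60\\
30&335&12&14&$5/11$&$9/44$&135&137\\
39&591&16&18&$7/15$&$16/75$&244&246\\
40&372&10&19&$35/108$&$17/126$&94&97\\
40&450&12&19&$25/66$&$37/231$&136&139
\end{tabular}
\caption{Lower bounds on $C_1(v,\kappa)$}\label{tab}
\end{table}

\section{Simple graphs}\label{s:simple}

Our lower bounds apply in particular to simple graphs. For $k=1$, the bound $F_1(D)$ is that of Caro and Wei. For $k=2$, both optimality statements in Theorem~\ref{t:closed} remain true when validity is required only for simple graphs. To see this, delete a maximum matching from $K_{x+2}$. The resulting graph has a vertex of degree $x$, is regular if $x$ is even, and has $\alpha_2=F_2=2$. These graphs can therefore replace the multigraphs used in the proof. (Joret and Petit \cite{JoPe} found functions that are unimprovable in the same sense for induced linear forests.)

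For $k\geq3$, the graph $K_{x+1}$ shows that a function valid for simple graphs is at most $k/(x+1)$ at $x$. So $f_k(x)$ is within a factor $1+(k-1)/(x+1)$ of any such function. We have not determined the best functions in this case. We also leave open the complexity of computing $a_k(D)$ for fixed $k$, and the exact worst case of MAX on simple graphs, which is the question raised at the end of \cite{FHH}.

\begin{thebibliography}{99}

\bibitem{Ca} Y. Caro, New results on the independence number, Technical report, Tel Aviv University, 1979.

\bibitem{CaHa} Y. Caro and A. Hansberg, New approach to the $k$-independence number of a graph, \emph{Electron. J. Combin.} 20(1) (2013), P33.

\bibitem{CaTu} Y. Caro and Z. Tuza, Improved lower bounds on $k$-independence, \emph{J. Graph Theory} 15 (1991), 99--107.

\bibitem{Fa} O. Favaron, On a conjecture of Fink and Jacobson concerning $k$-domination and $k$-dependence, \emph{J. Combin. Theory Ser. B} 39 (1985), 101--102.

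\bibitem{FHH} N. Franceti\'c, S. Herke and D. Horsley, MAX for $k$-independence in multigraphs, arXiv:1807.04997.

\bibitem{GaJo} M. R. Garey and D. S. Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem{Ha} S. L. Hakimi, On realizability of a set of integers as degrees of the vertices of a linear graph I, \emph{J. Soc. Indust. Appl. Math.} 10 (1962), 496--506.

\bibitem{HoSt} G. Hopkins and W. Staton, Vertex partitions and $k$-small subsets of graphs, \emph{Ars Combin.} 22 (1986), 19--24.

\bibitem{Ho} D. Horsley, Generalising Fisher's inequality to coverings and packings, \emph{Combinatorica} 37 (2017), 673--696.

\bibitem{Je} F. Jelen, $k$-independence and the $k$-residue of a graph, \emph{J. Graph Theory} 32 (1999), 241--249.

\bibitem{JoPe} G. Joret and R. Petit, A Caro--Wei bound for induced linear forests in graphs, arXiv:2403.17568.

\bibitem{Ko} S. Kogan, New results on $k$-independence of graphs, \emph{Electron. J. Combin.} 24(2) (2017), P2.15.

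\bibitem{MoSt} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{Tu} P. Tur\'an, On an extremal problem in graph theory (in Hungarian), \emph{Mat. Fiz. Lapok} 48 (1941), 436--452.

\bibitem{We} V. K. Wei, A lower bound on the stability number of a simple graph, Bell Laboratories Technical Memorandum, 1981.

\end{thebibliography}

\end{document}
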